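\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=27mm]{geometry}
\usepackage{lmodern,amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\pn}{\operatorname{pn}}
\title{Saving pages in book embeddings of complete bipartite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A book embedding places the vertices of a graph on a circle and divides its edges into noncrossing sets, called pages. The complete bipartite graph $K_{m,n}$ always fits in $m$ pages. The question of when it needs all of them goes back to Bernhart and Kainen (1979). We settle it for every sufficiently large $m$: all $m$ pages are needed exactly when $n>m^2/4$. The threshold was previously known for $m\le7$, and otherwise up to an error $O(m^{7/4})$. The result also determines the $k$-page crossing number of $K_{k+1,n}$ for all large $k$ and all $n$.

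When the two parts have comparable sizes, many pages can be saved. We embed $K_{m,n}$ in $m+n-\sqrt{m^2+n^2}+o(m+n)$ pages. For $K_{n,n}$, this lowers the coefficient $2/3$ of Enomoto, Nakamigawa and Ota (1997) to $2-\sqrt2<0.586$. The best coefficient remains unknown.
\end{abstract}

\noindent\textbf{Keywords.} book embedding; page number; complete bipartite graph; crossing matching.

\section{Introduction}
Place the vertices of a graph on a circle and draw its edges as chords. Two edges \emph{cross} when they have four distinct endpoints that alternate around the circle. A \emph{page} is a set of edges with no crossing, and a \emph{book embedding} is a cyclic order together with a partition of the edges into pages. The \emph{page number} $\pn(G)$ is the smallest number of pages over all orders.

We study the graph $K_{m,n}$, in which each of $m$ black vertices is joined to each of $n$ white vertices. The edges at one black vertex form a page, so $m$ pages always suffice. We ask how large $n$ can be if one of these pages is to be saved, and how many can be saved when $n$ is close to $m$.

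\subsection{Pages, twists and repeats}
A small example shows how a page can be saved. Take black vertices $1,2,3,4$ and white vertices $A,B,C,D$, in the cyclic order $A,B,1,C,D,2,3,4$. The following table gives the page of each edge in a three-page embedding of $K_{4,4}$.
\begin{center}
\begin{tabular}{@{}ccccc@{}}
\toprule
 & $1$ & $2$ & $3$ & $4$\\
\midrule
$A$ & 3 & 1 & 1 & 2\\
$B$ & 3 & 1 & 2 & 2\\
$C$ & 1 & 2 & 2 & 3\\
$D$ & 1 & 2 & 3 & 3\\
\bottomrule
\end{tabular}
\end{center}
Every row contains some page twice. We call two black vertices a \emph{repeat} of a white vertex $w$ when their edges to $w$ lie on the same page. For instance, $2,3$ is a repeat of $A$.

A \emph{twist} is a set of pairwise crossing edges, such as $A2,B3,C4$. Its edges need different pages. Twists arise from a simple rule: if $w,w',x,x'$ occur in this cyclic order, then $wx$ crosses $w'x'$. Thus matching vertices of one arc to vertices of a disjoint arc, both in increasing order, gives a twist.

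\subsection{Saving pages: how large can the second part be?}
Let $\tau(m)$ be the least $n$ with $\pn(K_{m,n})=m$. Bernhart and Kainen~\cite{BK} proved $\tau(m)\le m^2-m+1$. Muder, Weaver and West~\cite{MWW} gave embeddings in $\lceil(2m+n)/4\rceil$ pages for $m\le n$ and conjectured that these were optimal. Enomoto, Nakamigawa and Ota~\cite{ENO} disproved this and showed that
\[
 \lfloor m^2/4\rfloor+1\le\tau(m)\le m^2/4+O(m^{7/4}).
\]
With computer assistance, de Klerk, Pasechnik and Salazar~\cite{KPS} proved that the lower bound is exact for $3\le m\le7$, leaving larger $m$ open. Theorem~\ref{thm:threshold} shows that
\[
 \tau(m)=\lfloor m^2/4\rfloor+1
\]
for every sufficiently large $m$.

For equal parts, the edge count of~\cite{BK} and a construction of~\cite{ENO} give
\[
 (1/2-o(1))n\le\pn(K_{n,n})\le\lfloor2n/3\rfloor+1.
\]
We know of no later improvement to either coefficient. Theorem~\ref{thm:many} replaces the upper bound by $(2-\sqrt2+o(1))n$.

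\subsection{Proof structure and notation}
Parts of our argument resemble the method of de Castro~\cite{dC} for blockers of nonnested matchings. He represents matchings by paths of consecutive intervals, each carrying a fully crossing block. A reachability cut then yields groups of edges that each need their own deletion, and endpoint ranks control the two ends of the order.

In Section~\ref{sec:one}, consecutive intervals form an odd polygon, and we count groups of edges that each need their own page. Some groups are single edges and others are repeats. The ranks of the white vertices at the two ends then give the exact bound. Section~\ref{sec:cross} deduces the crossing numbers. In Section~\ref{sec:many}, we use longest paths, and their level sets are the pages.

\begin{center}
\small
\begin{tabular}{@{}lp{10cm}@{}}
\toprule
Notation & Meaning\\
\midrule
$1,\ldots,m$ & The black vertices in cyclic order, with labels read modulo $m$\\
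$G_y$ & Gap $y$: the white vertices between black vertices $y$ and $y+1$\\
$n_y$ & The number of vertices in $G_y$\\
$(x,x']$ & The $x'-x$ black vertices $x+1,\ldots,x'$ between gaps $x$ and $x'$\\
\bottomrule
\end{tabular}
\end{center}

\section{Embeddings that save one page}\label{sec:one}
We begin with the embeddings that turn out to be optimal. Their existence is due to~\cite{ENO}, and a version with one repeat per white vertex appears in~\cite{KPS}.

Write $m=a+t$ with $a,t\ge1$. Put $a$ white vertices in each of the gaps $0,\ldots,t-1$, and write $b_i=t-1+i$ for $1\le i\le a+1$. If $w$ is the $j$th vertex of $G_y$, assign pages by
\begin{equation}\label{eq:construction}
 wb_i\longmapsto
 \begin{cases}y+i,&i\le j,\\ y+i-1,&i>j,\end{cases}
 \qquad
 wx\longmapsto
 \begin{cases}x,&1\le x\le y,\\ a+x,&y<x\le t-1.\end{cases}
\end{equation}
This uses pages $1,\ldots,m-1$, and each white vertex has exactly one repeat. The case $a=t=2$ is the example above.

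On page $p$, the edges to the vertices $b_i$ come from gaps between $p-a$ and $p-1$. Their black endpoints move weakly backward as their white endpoints advance, so they do not cross. If $p\le t-1$, the page also contains the star from $p$ to the later gaps, which lies inside all those edges. If $p>a$, it contains the star from $p-a$ to the earlier gaps, which lies before all those edges. Hence Eq.~\eqref{eq:construction} embeds $K_{m,at}$ in $m-1$ pages. The choice $a=\lfloor m/2\rfloor$ gives $at=\lfloor m^2/4\rfloor$.

\begin{theorem}\label{thm:threshold}
There is an $m_0$ such that, for all $m\ge m_0$, the graph $K_{m,n}$ has an embedding in $m-1$ pages if and only if $n\le\lfloor m^2/4\rfloor$.
\end{theorem}

Only necessity remains to be proved. For the rest of this section, fix an embedding of $K_{m,n}$ in $m-1$ pages. Every gap has $n_y<m$, since otherwise it would send a twist to all $m$ black vertices.

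\subsection{Interval polygons and repeats}
To exhibit too many pages, we divide the black vertices into intervals and serve each interval from the opposite gap. A \emph{polygon} is an odd list of gaps
\[
 x_0<x_1<\cdots<x_{2r}<x_0+m,\qquad r\ge1,
\]
called its \emph{corners}. Extend the list by $x_{i+2r+1}=x_i+m$. The \emph{side opposite} $x_i$ is $S_i=(x_{i+r},x_{i+r+1}]$, and these sides partition the black vertices. The corner $x_i$ is \emph{served} if some $|S_i|$ edges between $G_{x_i}$ and $S_i$ lie on distinct pages. This holds whenever $n_{x_i}\ge|S_i|$, because we can then use a twist.

\begin{lemma}\label{lem:polygon}
Edges from two different corners to their opposite sides cross. Consequently no polygon has all its corners served.
\end{lemma}
\begin{proof}
Any two corners can be written as $x_i,x_j$ with $i<j\le i+r$. The sets $G_{x_i},G_{x_j},S_i,S_j$ then occur in this cyclic order. If all corners were served, we would obtain $\sum_i|S_i|=m$ distinct pages.
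\end{proof}

The next lemma shows that a large gap has many repeats, arranged one after another.

\begin{lemma}\label{lem:greedy}
If $G_y$ consists of $w_1,\ldots,w_s$ in order, then each $w_j$ has a repeat $x_j,x'_j$ such that
\[
 y<x_1<x'_1\le x_2<x'_2\le\cdots\le x_s<x'_s\le y+m.
\]
\end{lemma}
\begin{proof}
Put $x'_0=y+1$. For $j=1,2,\ldots$, choose a repeat of $w_j$ within $\{x'_{j-1},\ldots,y+m\}$ whose larger member $x'_j$ is as small as possible. To see that one exists, join each earlier $w_i$ to $x'_{i-1},\ldots,x'_i-1$, and join $w_j$ to $x'_{j-1},\ldots,y+m$. Two of these $m$ edges share a page. Edges at different white vertices cross, and those at an earlier $w_i$ lie on distinct pages by minimality. Both edges therefore belong to $w_j$.
\end{proof}

Conversely, few white vertices can have a repeat within one run of black vertices. Here we use the two ends of the white order together.

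\begin{lemma}\label{lem:count}
Let $B$ consist of $a+1$ black vertices that are consecutive on the circle, with no white vertex between them, and suppose that $t=m-a\ge2$. Number the white vertices $w_1,\ldots,w_n$, starting after $B$. At most $a(t-2)$ of the vertices $w_i$ with $a<i\le n-a$ have a repeat within $B$.
\end{lemma}
\begin{proof}
We may assume $n>2a$. List $B$ in order as $b_1,\ldots,b_{a+1}$, and fix $1\le j\le a$. Let $U_j$ contain those $w_i$, with $a<i\le n-a$, that have a repeat $b_p,b_{p'}$ with $p\le j<p'$. Choose one such repeat for each, and call $w_ib_p$ its lower edge and $w_ib_{p'}$ its upper edge. The lower edge of an earlier vertex crosses the upper edge of a later one. The chosen repeats therefore occupy $|U_j|$ different pages.

Match the first $j$ white vertices to $b_1,\ldots,b_j$, and the last $a+1-j$ to $b_{j+1},\ldots,b_{a+1}$, in increasing order. This is a twist of size $a+1$. Its first $j$ edges cross every upper edge, and its other edges cross every lower edge. Hence $|U_j|+a+1\le m-1$, that is, $|U_j|\le t-2$. Summing over $j$ proves the lemma.
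\end{proof}

\subsection{The shape of a counterexample}
Assume from now on that $n>m^2/4$ and that $m$ is large. All $o(m)$ terms are uniform over such embeddings. We show in three steps that the vertex order resembles the one in our construction.

\subsubsection{One occupied arc}
\begin{lemma}\label{lem:arc}
After rotating the labels, all white vertices lie in gaps $0,\ldots,t-1$, where $t=(1/2+o(1))m$ and $n_0,n_{t-1}\ge1$. All but $o(m)$ of these gaps have at least $(1/2-o(1))m$ vertices.
\end{lemma}
\begin{proof}
Put $L=\lceil\sqrt m\rceil$. Let $W$ be the largest integer for which some $L$ consecutive gaps include nine gaps $y_1<\cdots<y_9$ of size at least $W$. At most $8\lceil m/L\rceil$ gaps have size above $W$, and they contain $O(m^{3/2})$ vertices in total. Thus $n\le Wm+O(m^{3/2})$, which gives $W\ge m/5\ge L$.

We claim that some $W$ consecutive gaps all have size below $L$. Otherwise, travel from $y_9$ to $y_1+m$, always moving to the farthest gap of size at least $L$ that is within distance $W$ and not beyond $y_1+m$. Two successive steps cover more than $W$, so the number $s$ of steps is at most nine. If $s=1$, the triangle $y_1,y_2,y_9$ has all corners served. If $s\ge2$, take $s$ of the gaps $y_i$, including $y_1$ and $y_9$, together with the $s-1$ intermediate stops. Each chosen $y_i$ is opposite a step, of length at most $W$. Each stop is opposite a side of length below $L$. Again all corners are served, contrary to Lemma~\ref{lem:polygon}.

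Let $\Gamma$ be the arc formed by the other $m-W$ gaps. Then
\[
 \frac{m^2}4<n\le W(m-W)-\sum_{y\in\Gamma}\max\{0,W-n_y\}+O(m^{3/2}).
\]
It follows that $W=m/2+O(m^{3/4})$ and that the sum is $O(m^{3/2})$. Call a gap of $\Gamma$ \emph{full} if its size is at least $W-m^{3/4}$. All but $O(m^{3/4})$ gaps of $\Gamma$ are full.

Finally, fix $\varepsilon>0$ and suppose that a nonempty gap $z$ has distance at least $\varepsilon m$ from $\Gamma$. Choose full gaps $l,u$ within $o(m)$ of the first and last gaps of $\Gamma$, and consecutive full gaps $x,x+1$ within $o(m)$ of its middle. In the pentagon $l,x,x+1,u,z$, the side opposite $z$ has length one. The sides opposite $l$ and $u$ have length $(1/4+o(1))m$, and the other two have length at most $(1/2-\varepsilon+o(1))m$. All corners are served, a contradiction. Hence every nonempty gap lies within $o(m)$ of $\Gamma$.
\end{proof}

Keep this labelling, and put
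\[
 a=m-t=(1/2+o(1))m,\qquad B=\{t,\ldots,m\}.
\]
The set $B$ is a run of $a+1$ black vertices. Reflecting the circle preserves $B$ and exchanges gaps $y$ and $t-1-y$, so each statement below also has a reflected form.

\subsubsection{No gap is much too large}
A polygon that misses just one black vertex already meets every page. This restricts the positions of repeats, and Lemma~\ref{lem:greedy} turns the restriction into a bound on gap sizes.

\begin{lemma}\label{lem:overload}
There is a set $E$ of $o(m)$ integers such that, for $0\le y\le t-1$, no vertex of $G_y$ has a repeat $x,x'$ with
\[
 y+3\le x<x'\le t-1,\qquad x\notin E.
\]
Moreover, every gap satisfies $n_y\le a+o(m)$.
\end{lemma}
\begin{proof}
For $3\le x\le t-2$, put $z=m-\lfloor(t-x)/2\rfloor$, so that $t\le z\le m$. Consider the following pentagon.
\begin{center}
\small
\begin{tabular}{@{}lccccc@{}}
\toprule
Corner & $x-2$ & $x-1$ & $x$ & $t-1$ & $z$\\
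\midrule
Opposite side & $(x,t-1]$ & $(t-1,z]$ & $(z,x-2+m]$ & $\{x-1\}$ & $\{x\}$\\
\bottomrule
\end{tabular}
\end{center}
The corner $t-1$ is served. Let $E$ contain those $x$ for which one of the first three corners is not served. If $\varepsilon m\le x\le t-\varepsilon m$, the first three sides have length at most $(1/2-\varepsilon/2+o(1))m$. Lemma~\ref{lem:arc} gives $|E|\le2\varepsilon m+o(m)$ for each fixed $\varepsilon>0$, so $|E|=o(m)$.

Suppose that $w\in G_y$ has a repeat as in the statement. The four served corners supply edges on all $m-1$ pages. Those from $x-2$, $x-1$ and $t-1$ cross $wx$. An edge from $G_x$ crosses $wx'$ if its black endpoint is in $(z,y+m]$, and crosses $wx$ if that endpoint is in $(y+m,x-2+m]$. No page can therefore contain both $wx$ and $wx'$, a contradiction.

Now take the $n_y$ repeats $x_j,x'_j$ of Lemma~\ref{lem:greedy}. At most $|E|+2$ have $x'_j\le t-1$. By reflection, only $o(m)$ have $x_j\ge m+1$. At most one has $x_j<t\le x'_j$, and at most $a+1$ have $t\le x_j\le m$. These cases cover all the repeats.
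\end{proof}

\subsubsection{No gap is thin}
Call one of the gaps $0,\ldots,t-1$ \emph{thin} if it has fewer than $0.4m$ vertices. A thin gap loses more vertices than its neighbours can recover.

\begin{lemma}\label{lem:thin}
There are no thin gaps.
\end{lemma}
\begin{proof}
Let $3\le x\le t-4$, and suppose that none of $x\pm1,x\pm2$ is thin. Choose a gap $l$ that is not thin, with $0<l<x-1$ and with both $l$ and $x-1-l$ at most $0.4m$. If $x\le0.4m$, take $l=x-2$. Otherwise Lemma~\ref{lem:arc} provides such a gap within $o(m)$ of $x/2$. Choose $u$ between $x+1$ and $t-1$ in the reflected way.

In the polygon
\[
 0,\ l,\ x-1,\ x,\ x+1,\ u,\ t-1,
\]
the corners $0$ and $t-1$ are opposite sides of length one, and $x$ is opposite $B$. The other four corners are not thin, and their opposite sides have length at most $0.4m$. By Lemma~\ref{lem:polygon}, the corner $x$ is not served, so $n_x\le a$.

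If there are $\theta$ thin gaps, this applies to all but $4\theta+6$ gaps. Lemma~\ref{lem:overload} bounds the exceptions, giving
\[
 n\le at-\theta(a-0.4m)+(4\theta+6)\,o(m).
\]
For $\theta\ge1$, the right side is below $at\le m^2/4$, a contradiction.
\end{proof}

\subsection{Endpoint ranks and the exact count}
The estimates so far are approximate, but they force an exact statement about individual white vertices. Number these vertices $w_1,\ldots,w_n$, starting in $G_0$.

\begin{lemma}\label{lem:rank}
Every $w_i$ with $t-2<i\le n-(t-2)$ has a repeat within $B$.
\end{lemma}
\begin{proof}
Suppose that the edges from $w_i$ to $B$ lie on distinct pages, and let $w_i\in G_y$. By reflection, there are three cases.

\medskip\noindent\emph{Case 1: $2\le y\le t-3$.}
Use the pentagon $0,\lfloor y/2\rfloor,y,\lceil(y+t-1)/2\rceil,t-1$. The side opposite $y$ is $B$, so $w_i$ serves this corner. The other sides have length at most $t/2+1\le0.4m$. By Lemma~\ref{lem:thin}, all corners are served, a contradiction.

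\medskip\noindent\emph{Case 2: $y=1$.}
Use the triangle $0,1,z$, where $z=\min\{t-1,n_0+1\}$. The corners $0$ and $z$ are served, since their opposite sides have lengths $z-1$ and $1$. The side opposite $1$ is $(z,t-1]\cup B$. Within $G_1$, there are $i-1-n_0\ge t-1-z$ vertices before $w_i$. Match some of them to $(z,t-1]$ in increasing order, and join $w_i$ to $B$. These edges lie on distinct pages, so this corner is also served, a contradiction.

\medskip\noindent\emph{Case 3: $y=0$.}
The vertices $w_1,\ldots,w_{t-2}$ precede $w_i$ in $G_0$. Choose $x\notin E$ with $3\le x\le t-2$. Join $w_j$ to $j$ for $1\le j\le x$, join $w_j$ to $j+1$ for $x\le j\le t-2$, and join $w_i$ to $B$. Among these $m$ edges, those at different white vertices cross. The only two that can share a page are the edges at $w_x$. Thus $x,x+1$ is a repeat of $w_x$, contrary to Lemma~\ref{lem:overload}.
\end{proof}

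\begin{proof}[Completion of the proof of Theorem~\ref{thm:threshold}]
Put $c=\max\{a,t-2\}$. Every $w_i$ with $c<i\le n-c$ has a repeat within $B$, so Lemma~\ref{lem:count} gives $n-2c\le a(t-2)$. Therefore
\[
 n\le\max\{at,\ (a+2)(t-2)\}.
\]
In both products the factors sum to $m$. Hence $n\le m^2/4$, contrary to our assumption.
\end{proof}

\section{Crossings beyond the threshold}\label{sec:cross}
Above the threshold, any assignment of the edges to $m-1$ pages puts some crossing pairs together. The \emph{$k$-page crossing number} $\nu_k(G)$ is the least number of such pairs, over all cyclic orders and all assignments to $k$ pages. De Klerk, Pasechnik and Salazar~\cite{KPS} obtained the following formula for $2\le k\le6$. The deduction is theirs, and Theorem~\ref{thm:threshold} supplies its hypothesis for large $k$.

\begin{corollary}
Let $k\ge m_0-1$ and $\ell=\lfloor(k+1)^2/4\rfloor$. If $n=u\ell+v$ with $0\le v<\ell$, then
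\[
 \nu_k(K_{k+1,n})=v\binom{u+1}2+(\ell-v)\binom u2.
\]
\end{corollary}
\begin{proof}
Join two white vertices if an edge at one crosses an edge at the other on the same page. By Theorem~\ref{thm:threshold}, this graph has no independent set of size $\ell+1$. Tur\'an's theorem says that it has at least as many edges as a disjoint union of $\ell$ nearly equal cliques on $n$ vertices. This is the stated number.

For equality, take Eq.~\eqref{eq:construction} with $at=\ell$. Replace $v$ white vertices by $u+1$ consecutive copies and the others by $u$ copies, keeping the page assignments. Two copies of one vertex produce exactly one crossing, at its unique repeat. Copies of different vertices produce none.
\end{proof}

\section{Embeddings that save many pages}\label{sec:many}
Saving a positive proportion of the pages requires every twist to leave many black vertices unused. We arrange this by mixing the two colours at many different scales.

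\begin{theorem}\label{thm:many}
Uniformly for positive integers $m,n$ with $m+n\to\infty$,
\[
 \pn(K_{m,n})\le m+n-\sqrt{m^2+n^2}+o(m+n).
\]
In particular, $\pn(K_{n,n})\le(2-\sqrt2+o(1))n$.
\end{theorem}

For $m=n$, the colour pattern and its basic estimate are essentially those of Bukh, Guruswami and H\aa stad~\cite{BGH} for deletion codes. Cs\'oka, Bl\'azsik, Bodor and Lenger~\cite{CBBL} used such a pattern on a circle to limit noncrossing matchings. We adjust the pattern to unequal colour densities and convert the estimate into a partition of all edges into pages.

\subsection{Pages from longest paths}
A bound on twists does not by itself give an embedding with that many pages. We obtain one by also bounding sequences that wind repeatedly around the circle. Let $G$ be a graph on $\mathbb Z/N\mathbb Z$. A \emph{chain} is a sequence of integer pairs $(i,j)$, strictly increasing in both coordinates, each of which reduces modulo $N$ to an edge of $G$. The next lemma is a cyclic form of the familiar partition of a partial order by height.

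\begin{lemma}\label{lem:levels}
Let $\lambda>0$. Suppose there is a constant $C$ such that, for all integer intervals $X,Y$, each chain in $X\times Y$ has at most $\lambda(|X|+|Y|)+C$ members. Then $G$ has an embedding in $\lceil\lambda N\rceil$ pages with the given cyclic order.
\end{lemma}
\begin{proof}
Increase $\lambda$ until $k=\lambda N$ is an integer. Define $h(i,j)$ as the maximum of
\[
 \lfloor\lambda(i_0+j_0)\rfloor+|P|
\]
over integers $i_0\le i$, $j_0\le j$ and possibly empty chains $P$ in $(i_0,i]\times(j_0,j]$. These integers are at most $\lambda(i+j)+C$, so the maximum exists. We have
\[
 h(i,j)=h(j,i),\qquad h(i+N,j)=h(i,j)+k.
\]
Thus assigning an edge $ij$ to page $h(i,j)\bmod k$ is well defined.

If $i<i'$, $j<j'$ and $(i',j')$ represents an edge, appending it to a chain shows that $h(i',j')>h(i,j)$. For crossing edges, with $i<i'<j<j'<i+N$, this gives
\[
 h(i,j)<h(i',j')<h(j,i+N)=h(i,j)+k.
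\]
They therefore receive different pages.
\end{proof}

\subsection{An order with nested scales}
For a colour $c$, let $\bar c$ be the other colour and let $\mu_c$ be its desired proportion, either $m/(m+n)$ or $n/(m+n)$. Put
\[
 q=1-\sqrt{\mu_c^2+\mu_{\bar c}^2},\qquad \delta_c=\frac q{2\mu_c}.
\]
Then $0<q\le\mu_c$ for both colours, so $\delta_c\le1/2$. The identity $2\mu_c\mu_{\bar c}=2q-q^2$ gives
\begin{equation}\label{eq:weights}
 \frac{\delta_c}{1-\delta_c}+\frac q{\mu_{\bar c}}=1.
\end{equation}

To \emph{select evenly with density $\delta$} from a sequence means to select its $u$th term when $\lfloor u\delta\rfloor>\lfloor(u-1)\delta\rfloor$. Any $v$ consecutive terms then include $\delta v+O(1)$ selected ones. All implied constants below are absolute.

Fix an integer $R\ge2$ and a positive multiple $\Lambda$ of $R^{2R+1}$. Divide a circle of $N=R\Lambda$ vertices into $R$ blocks of length $\Lambda$. Divide block $i$ into \emph{coarse cells} of length $H_i=R^{2R+1-i}$, and these into \emph{fine cells} of length $\ell_i=R^i$. For $i<j$, the scales are nested:
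\[
 \ell_i<\ell_j<H_j<H_i,
\]
with each successive ratio at least $R$.

In each block, select coarse cells evenly with the desired black density. Give them main colour black, and give the others main colour white. In a coarse cell of main colour $c$, select fine cells evenly with density $\delta_c$. Colour their vertices $\bar c$ and all remaining vertices $c$. Since $\mu_c(1-\delta_c)+\mu_{\bar c}\delta_{\bar c}=\mu_c$, an interval $Y$ in block $j$ contains
\begin{equation}\label{eq:density}
 \mu_c|Y|+O(|Y|/R+H_j)
\end{equation}
vertices of colour $c$. Let $G$ join every two oppositely coloured vertices in different blocks.

\begin{lemma}\label{lem:chains}
For all integer intervals $X,Y$, each chain of $G$ in $X\times Y$ has at most
\[
 (q+O(1/R))(|X|+|Y|)+O(H_1)
\]
members.
\end{lemma}
\begin{proof}
When a chain is cut into consecutive pieces, the intervals spanned by the pieces are disjoint in each coordinate. We use this three times.

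First suppose that $X$ lies in a copy of block $i$ and $Y$ in a copy of block $j$. There are no edges if $i=j$, so by symmetry assume $i<j$. Cut the chain according to the coarse cell of its first coordinate. Consider a piece spanning $X'\times Y'$, and let $c$ be the main colour of the cell containing $X'$. Cut this piece according to the fine cell of its second coordinate. Each resulting piece spans a product $X''\times Y''$ in which $Y''$ has one colour.

If $Y''$ has colour $c$, the piece uses only vertices of colour $\bar c$ in $X''$. Its size is at most $\delta_c|X''|+O(\ell_i)$. If $Y''$ has colour $\bar c$, its size is at most both $(1-\delta_c)|X''|+O(\ell_i)$ and $|Y''|$. Averaging these two bounds with the weights in Eq.~\eqref{eq:weights} gives
\[
 \delta_c|X''|+\frac q{\mu_{\bar c}}|Y''|+O(\ell_i).
\]
At most $|Y'|/\ell_j+2$ fine cells meet $Y'$. Summing and using Eq.~\eqref{eq:density}, we bound the piece in $X'\times Y'$ by
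\[
 \delta_c|X'|+q|Y'|+O(|Y'|/R+H_j).
\]
At most $|X|/H_i+2$ coarse cells meet $X$, and those of main colour $c$ cover $\mu_c|X|+O(H_i)$ of its vertices. As $\sum_c\delta_c\mu_c=q$ and $H_j/H_i\le1/R$, a second summation proves the bound for one pair of blocks.

A general chain splits into at most $(|X|+|Y|)/\Lambda+3$ pieces, each in one pair of blocks. Since $H_1/\Lambda\le1/R$, their bounds add up to the stated bound.
\end{proof}

\begin{proof}[Completion of the proof of Theorem~\ref{thm:many}]
Fix $R$, let $m+n$ be large, and choose the largest permitted $\Lambda$ with $N=R\Lambda\le m+n$. Lemmas~\ref{lem:levels} and~\ref{lem:chains} embed $G$ in $(q+O(1/R))N$ pages.

The edges within blocks need at most $\Lambda=N/R$ further pages. Assign such an edge to the position of its first endpoint in the block. Each new page is then a union of stars on disjoint arcs.

By Eq.~\eqref{eq:density}, the two colour classes differ from $m$ and $n$ by $O((m+n)/R)$. Delete surplus vertices, and insert each missing vertex with a page of its own. We obtain $K_{m,n}$ in $(q+O(1/R))(m+n)$ pages. Since $R$ is arbitrary and $q(m+n)=m+n-\sqrt{m^2+n^2}$, the theorem follows.
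\end{proof}

\section{Conclusion}
For all large $m$, one page can be saved in $K_{m,n}$ precisely when $n\le\lfloor m^2/4\rfloor$. Interval polygons force a long run of black vertices, and counting the repeats within that run gives the exact threshold. Our proof does not cover the finitely many values $8\le m<m_0$, and we have not computed $m_0$.

For equal parts, the page number now lies between $(1/2-o(1))n$ and $(2-\sqrt2+o(1))n$. We do not know whether the upper coefficient is optimal. Lemma~\ref{lem:levels} produces pages of a special form, so a matching lower bound would also have to handle embeddings that do not arise from longest paths.

\begin{thebibliography}{9}
\bibitem{BK} F. Bernhart and P. C. Kainen, The book thickness of a graph, \emph{J. Combin. Theory Ser. B} 27 (1979), 320--331.
\bibitem{BGH} B. Bukh, V. Guruswami and J. H\aa stad, An improved bound on the fraction of correctable deletions, \emph{IEEE Trans. Inform. Theory} 63 (2017), 93--103.
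\bibitem{dC} P. M. M. de Castro, Minimum blockers and extremal graphs for nonnested matchings, arXiv:2609.14484 (2026).
\bibitem{CBBL} E. Cs\'oka, Z. L. Bl\'azsik, Z. Bodor and D. Lenger, Upper bounds for the necklace folding problems, \emph{J. Combin. Theory Ser. B} 157 (2022), 123--143.
\bibitem{ENO} H. Enomoto, T. Nakamigawa and K. Ota, On the pagenumber of complete bipartite graphs, \emph{J. Combin. Theory Ser. B} 71 (1997), 111--120.
\bibitem{KPS} E. de Klerk, D. V. Pasechnik and G. Salazar, Book drawings of complete bipartite graphs, \emph{Discrete Appl. Math.} 167 (2014), 80--93.
\bibitem{MWW} D. J. Muder, M. L. Weaver and D. B. West, Pagenumber of complete bipartite graphs, \emph{J. Graph Theory} 12 (1988), 469--489.
\end{thebibliography}

\end{document}
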